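# Symplectic reciprocity by reading one coefficient twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howe, Lávička, Lee and Souček proved that branching multiplicities from $\mathrm{Sp}_{2n}$ to $\mathrm{Sp}_{2n_1}\times\cdots\times\mathrm{Sp}_{2n_k}$ equal tensor product multiplicities for $\mathrm{Sp}_{2m}$. We show that both numbers are, up to sign, the same coefficient of one explicit product. The proof uses Weyl's character formula and the expansion of a determinant along one row. It does not pass through skew duality or a Cauchy identity.

## 1. The theorem

All groups are complex, and all representations are finite-dimensional and rational. Let $\tau^D_{2n}$ be the irreducible representation of $\mathrm{Sp}_{2n}$ whose highest weight is the Young diagram $D$. Let $\mathcal R_{n,m}$ be the set of diagrams with at most $n$ rows and at most $m$ columns. If $D\in\mathcal R_{n,m}$ has column lengths $c_1\ge\dots\ge c_m\ge 0$, put
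$$\iota_{n,m}(D)=(n-c_m,\dots,n-c_1)\in\mathcal R_{m,n}.$$

**Theorem** ([HLLS, Main Theorem]). *Let $m,n_1,\dots,n_k$ be positive integers, let $n=n_1+\dots+n_k$, and let $H=\mathrm{Sp}_{2n_1}\times\cdots\times\mathrm{Sp}_{2n_k}\subseteq\mathrm{Sp}_{2n}$. For all $D_i\in\mathcal R_{n_i,m}$ and $E\in\mathcal R_{n,m}$,*
$$
\dim\mathrm{Hom}_H\Big(\bigotimes_{i=1}^k\tau^{D_i}_{2n_i},\ \tau^E_{2n}\Big)
=\dim\mathrm{Hom}_{\mathrm{Sp}_{2m}}\Big(\tau^{\iota_{n,m}(E)}_{2m},\ \bigotimes_{i=1}^k\tau^{\iota_{n_i,m}(D_i)}_{2m}\Big).
$$

### Previous proofs

I know of three routes to the theorem.

1. **Skew duality.** The proof in [HLLS] is a see-saw argument. Its main input is Howe's decomposition of $\bigwedge(\mathbb C^{2n}\otimes\mathbb C^m)$ under $\mathrm{Sp}_{2n}\times\mathrm{Sp}_{2m}$ [H, Theorem 3.8.9.3], which rests on classical invariant theory.

2. **Jacobi–Trudi determinants.** Gerber, Guilhot and Lecouvey [GGL, §§4, 7] prove a version that also allows general linear factors in $H$. They use the symplectic Jacobi–Trudi formula, a straightening law and Kostant-type partition functions.

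3. **The dual Cauchy identity.** The shortest proof I can assemble from the literature first establishes the character form of skew duality:
$$\prod_{a=1}^n\prod_{b=1}^m(x_a+x_a^{-1}+y_b+y_b^{-1})=\sum_{D\in\mathcal R_{n,m}}\operatorname{ch}\tau^D_{2n}(x)\,\operatorname{ch}\tau_{2m}^{\iota_{n,m}(D)}(y).$$
See King [K] and Jimbo–Miwa [JM]. Bump and Gamburd [BG] prove this identity by a Laplace expansion along $n$ rows, and Heo and Kwon [HK] prove it bijectively. One then multiplies $k$ such identities, expands both sides in irreducible characters and compares the sums. This comparison is the method used for the branching of Koornwinder polynomials in [R, §5] and [DE, §4].

### What is new

The contribution is a direct proof with no intermediate duality theorem. Take the Weyl denominator of $\mathrm{Sp}_{2(n+m)}$, split its variables into blocks of sizes $n_1,\dots,n_k,m$, and omit the factors that join two different blocks among the first $k$. We extract one coefficient of this product in two orders. One order gives the left side of the theorem, and the other gives the right side.

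The ingredients are classical. Reading a multiplicity as a coefficient goes back to Frobenius and Weyl. The use of minors of a larger Weyl denominator is the idea behind the proof in [BG]. Step 1 below is [M, I.(1.7)], and we reprove it. To my knowledge, the direct argument in Step 3 has not appeared before.

## 2. Weyl's formula

For a list of variables $z=(z_1,\dots,z_N)$ and a set $S=\{s_1>\dots>s_N\}$ of positive integers, write
$$z^S=z_1^{s_1}\cdots z_N^{s_N},\qquad A_S(z)=\det\big(z_a^{s_b}-z_a^{-s_b}\big)_{a,b=1}^N,\qquad \Delta(z)=A_{\{1,\dots,N\}}(z),$$
with $A_\varnothing=1$. We write $[z^S]f$ for the coefficient of $z^S$ in $f$, treating all other variables as constants.

The *label* of $\tau^\lambda_{2N}$ is the set $S=\{\lambda_a+N+1-a:1\le a\le N\}$. Let $\chi_S(z)$ be the character of this representation at $\mathrm{diag}(z_1,\dots,z_N,z_1^{-1},\dots,z_N^{-1})$.

Apart from complete reducibility, the only results we quote are Weyl's character and denominator formulas [FH, §24.2]:
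$$\chi_S(z)=A_S(z)/\Delta(z),\tag{1}$$
$$\Delta(z)=\prod_a(z_a-z_a^{-1})\prod_{a<b}(z_a+z_a^{-1}-z_b-z_b^{-1}).\tag{2}$$

## 3. The proof

**Step 1. The labels of $\tau^D_{2n}$ and $\tau_{2m}^{\iota_{n,m}(D)}$ are complementary in $\{1,\dots,n+m\}$.**

Let $D\in\mathcal R_{n,m}$ have row lengths $d_a$ and column lengths $c_b$. The first label consists of the $n$ numbers $d_a+n+1-a$, and the second of the $m$ numbers $n+b-c_b$. All lie in $\{1,\dots,n+m\}$. The difference
$$(d_a+n+1-a)-(n+b-c_b)=(d_a-b)+(c_b-a)+1$$
is at least $1$ if $(a,b)$ is a box of $D$, and at most $-1$ otherwise. So the labels are disjoint, hence complementary.

**Step 2. Taking a coefficient deletes a row and a column.**

In the matrix defining $A_U(z)$, the variable $z_a$ occurs only in row $a$. A positive power $z_a^s$ occurs there only in the column with exponent $s$. Expand along row $a$. If $s\in U$, taking the coefficient of $z_a^s$ deletes that row and column, up to sign. If $s\notin U$, it gives $0$.

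Split $z$ into two lists $u$ and $v$, in either order, and do this for each variable in $u$:
$$[u^S]\,A_U(z)=\begin{cases}\pm A_{U\setminus S}(v)&\text{if }S\subseteq U,\\ 0&\text{otherwise.}\end{cases}\tag{3}$$
When $v$ is empty, (1) and (3) say that $[u^S]\big(\Delta(u)\chi_U(u)\big)$ is $\pm1$ for $U=S$ and $0$ otherwise. Thus:

> $(*)$ Multiplying a character by $\Delta(u)$ and taking the coefficient of $u^S$ gives the multiplicity of $\chi_S$ in it, up to sign.

For a product of symplectic groups, the same rule applies in each block of variables.

**Step 3. One coefficient, in two orders.**

Let $S_i$, $T_i$, $S$, $T$ be the respective labels of
$$\tau^{D_i}_{2n_i},\qquad \tau_{2m}^{\iota_{n_i,m}(D_i)},\qquad \tau^E_{2n},\qquad \tau_{2m}^{\iota_{n,m}(E)}.$$
Let $x=(x^{(1)},\dots,x^{(k)})$ be a list of $n$ variables in blocks of sizes $n_1,\dots,n_k$. These are coordinates on the common diagonal torus of $H$ and $\mathrm{Sp}_{2n}$. Let $y$ be a list of $m$ further variables. Put $X=\prod_i(x^{(i)})^{S_i}$ and
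$$P=\Delta(y)\,\prod_{i=1}^k\Delta(x^{(i)})\,\prod_{a=1}^n\prod_{b=1}^m(x_a+x_a^{-1}-y_b-y_b^{-1}).$$
By (2), the factors of $P$ can be grouped in two ways:
$$P=\frac{\Delta(x,y)}{\Delta(x)}\,\prod_{i=1}^k\Delta(x^{(i)})=\Delta(y)\,\prod_{i=1}^k\frac{\Delta(x^{(i)},y)}{\Delta(y)}.\tag{4}$$

In the first expression, $y$ occurs only in $\Delta(x,y)$. Step 1 and (3) give $[y^T]\Delta(x,y)=\pm A_S(x)$. So by (1),
$$[y^T]P=\pm\,\chi_S(x)\prod_{i=1}^k\Delta(x^{(i)}).\tag{5}$$

In the second expression, $x^{(i)}$ occurs only in $\Delta(x^{(i)},y)$. Step 1 and (3) give $[(x^{(i)})^{S_i}]\Delta(x^{(i)},y)=\pm A_{T_i}(y)$. So by (1),
$$[X]P=\pm\,\Delta(y)\prod_{i=1}^k\chi_{T_i}(y).\tag{6}$$

By $(*)$, the coefficient of $X$ in (5) is, up to sign, the left side of the theorem. Likewise, the coefficient of $y^T$ in (6) is, up to sign, the right side. Both sides are nonnegative, so both equal
$$\big|\,[Xy^T]\,P\,\big|.\qquad\blacksquare$$

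## 4. An example

Take $k=2$, $m=n_1=n_2=1$ and $D_1=D_2=\varnothing$. Then $X=x_1x_2$ and
$$P=(y-y^{-1})\prod_{a=1}^2(x_a-x_a^{-1})(x_a+x_a^{-1}-y-y^{-1}).$$
Hence
$$[X]P=(y-y^{-1})(y+y^{-1})^2=y^3+y-y^{-1}-y^{-3}.$$
The diagrams $E=\varnothing,(1),(1,1)$ have $T=\{3\},\{2\},\{1\}$, and the corresponding coefficients are $1,0,1$.

These are the dimensions of the $\mathrm{Sp}_2\times\mathrm{Sp}_2$-invariants in the irreducible representations of $\mathrm{Sp}_4$ of dimensions $1,4,5$. They are also the multiplicities of $\tau_2^{(2)},\tau_2^{(1)},\tau_2^{(0)}$ in $\mathbb C^2\otimes\mathbb C^2$.

## 5. Why this proof is simpler

Routes 1 and 2 each depend on substantial theory that is not needed here. Route 1 needs the commuting $\mathfrak{sp}_{2m}$-action on the exterior algebra, the invariant theory showing that it generates the commutant, and the joint highest weights. Route 2 needs Jacobi–Trudi determinants, their straightening law and partition functions.

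Route 3 is the closest, and the saving over it is smaller. It also uses (1), (2) and Step 1, and (3) applied to $\Delta$ picks out a single term of its Laplace expansion. Route 3 then sums all $\binom{n+m}{n}$ terms, with their signs, to obtain the dual Cauchy identity. It multiplies $k$ such sums, re-expands them, and uses linear independence of characters to isolate one term again.

The two groupings in (4) make both the summation and the re-expansion unnecessary. The diagrams $D_1,\dots,D_k,E$ stay fixed throughout, and no sign is computed. The one-row rule (3) both produces the complementary characters and reads off their multiplicities.

## References

[BG] D. Bump and A. Gamburd, *On the averages of characteristic polynomials from classical groups*, Comm. Math. Phys. 265 (2006), 227–274; arXiv:math-ph/0502043.

[DE] J. F. van Diejen and E. Emsiz, *Branching formula for Macdonald–Koornwinder polynomials*, J. Algebra 444 (2015), 606–614; arXiv:1408.2280.

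[FH] W. Fulton and J. Harris, *Representation Theory: A First Course*, Graduate Texts in Mathematics 129, Springer, 1991.

[GGL] T. Gerber, J. Guilhot and C. Lecouvey, *Generalised Howe duality and injectivity of induction: the symplectic case*, arXiv:2110.04029.

[H] R. Howe, *Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond*, in The Schur Lectures (1992), Israel Math. Conf. Proc. 8 (1995), 1–182.

[HK] T. Heo and J.-H. Kwon, *Combinatorial Howe duality of symplectic type*, arXiv:2008.05093.

[HLLS] R. Howe, R. Lávička, S. T. Lee and V. Souček, *A reciprocity law and the skew Pieri rule for the symplectic group*, arXiv:1611.08473.

[JM] M. Jimbo and T. Miwa, *On a duality of branching rules for affine Lie algebras*, Adv. Stud. Pure Math. 6 (1985), 17–65.

[K] R. C. King, *Branching rules for classical Lie groups using tensor and spinor methods*, J. Phys. A 8 (1975), 429–449.

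[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[R] E. M. Rains, *$BC_n$-symmetric polynomials*, Transform. Groups 10 (2005), 63–132.
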